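# Interaction-range threshold for modified time-reversal symmetry in the dissipative Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical steady state of the all-to-all dissipative Ising model has a modified time-reversal symmetry, known as TRS\*. It has been conjectured that this symmetry survives in chains with couplings $1/r^\alpha$ for $\alpha<1$. Here we prove the conjecture in every dimension $d$, for $\alpha<d$ and with open or periodic boundaries, and we show that the threshold $\alpha=d$ cannot be raised. An exact sum rule ties the violation of TRS\* to the spin decay rate, which stays positive for every $\alpha>d$. We also obtain the distribution of the order parameter on the mean-field phase boundary, with all constants. It has the quartic form of the all-to-all model only for $\alpha<3d/4$. For $3d/4<\alpha<d$ it is Gaussian, and the finite-size exponent varies continuously with $\alpha$.

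## I. Introduction

Trapped ions realize spin models whose couplings decay with an adjustable power of the distance [1]. With optical pumping added, they can test which features of a non-equilibrium phase transition depend on the range of the interactions.

One such feature is the symmetry of two-time correlations. Paz and Maghrebi used field theory to find the critical scaling of the all-to-all dissipative Ising model [2]. They showed that ordinary time-reversal symmetry is replaced at its transition by TRS\* [3]. Haack, Kamar, Paz, Maghrebi and Gong proposed to observe this with ions [4]. From a spin-wave argument and simulations of power-law chains of up to 20 spins, they conjectured that TRS\* is exact on the phase boundary for $0\le\alpha<1$.

To our knowledge, existing exact results do not reach this question. Mean-field dynamics is exact for $\alpha\le d$ when the system size diverges at fixed time [5]. This controls neither the steady state nor its critical fluctuations. The exact steady state of Ref. [6] belongs to a different model, with decay along the Ising axis. Quartic limit laws are known for classical systems, both in equilibrium [7,8] and, recently, out of it [9].

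In this work we prove the conjecture, show that TRS\* fails for $\alpha>d$, and find a second threshold at $\alpha=3d/4$. We work with the exact steady state of the finite system and close no equation by approximation. The results are stated in Secs. III and IV and proved in the appendices.

## II. Model

We place $N=L^d$ spins on a cubic lattice with open or periodic boundaries. With Pauli operators $X_i,Y_i,Z_i$, the Hamiltonian is

$$H=\sum_{i<j}J_{ij}X_iX_j-\Delta\sum_iZ_i,\qquad J_{ij}=J_0/r_{ij}^{\alpha},\quad J_{ii}=0. \tag{1}$$

We fix $J_0>0$ so that the largest eigenvalue of $J$ is 1. For periodic boundaries this is the normalization $J_{\rm total}=1$ of Ref. [4].

Let $n_i=(1+Z_i)/2$, $u_i=2n_i$ and $h_i=\sum_jJ_{ij}X_j$. The jump operators are $\sqrt{\gamma_e}\,\sigma_i^-$ and $\sqrt{\gamma_d}\,n_i$, with $\gamma_e>0$ and $\gamma_d\ge0$. With $\Gamma=(\gamma_e+\gamma_d)/2$, the Heisenberg generator $\mathcal L$ gives

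$$\mathcal LX_i=2\Delta Y_i-\Gamma X_i,\qquad \mathcal LY_i=-2\Delta X_i-\Gamma Y_i+2h_i(1-u_i),\qquad \mathcal Lu_i=2h_iY_i-\gamma_eu_i. \tag{2}$$

The mean-field phase boundary is

$$\Gamma^2=4\Delta(1-\Delta),\qquad 0<\Delta<1. \tag{3}$$

Angle brackets denote expectations in a steady state $\rho$. We write $\bar n=N^{-1}\sum_i\langle n_i\rangle$, $S^x=\sum_iX_i$, $S^y=\sum_iY_i$ and $M_F=\langle(S^x)^2\rangle/N^2$. With $O(t)=e^{t\mathcal L}O$, the correlation and response functions are the real and imaginary parts in

$$C_{xy}(t)+i\chi_{xy}(t)=\tfrac2N\langle S^x(t)S^y\rangle,$$

and likewise with $x\leftrightarrow y$. Ordinary time reversal makes both functions odd under $x\leftrightarrow y$. TRS\* instead means that $C_{xy}=C_{yx}$ and $\chi_{xy}=-\chi_{yx}$.

We will use the product $(O,O')=\langle O^\dagger O'\rangle$ and its seminorm $\|O\|_\rho$. Stationarity gives

$$(\mathcal LO,O')+(O,\mathcal LO')=-\langle\mathcal D(O,O')\rangle,\qquad \mathcal D(O,O')=\sum_{\mathsf L}[\mathsf L,O]^\dagger[\mathsf L,O'], \tag{4}$$

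where $\mathsf L$ runs over the jump operators. In particular, $e^{t\mathcal L}$ is a contraction for $\|\cdot\|_\rho$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $N$.

## III. Steady-state fluctuations

Let $v$ be the positive eigenvector of $J$, normalized by $\overline{v^2}=1$, where a bar denotes a site average. For periodic boundaries $v_i=1$. Two small parameters enter:

$$\epsilon=\frac1N\sum_{ij}v_i^2J_{ij}^2,\qquad \delta=\epsilon+N^{-1/2}\asymp N^{-\min(1/2,\;2-2\alpha/d)}.$$

With $\kappa=\Gamma/(2\Delta)$ and $\Gamma'=\Gamma+\gamma_e$, we define the positive coefficients

$$a=\frac{\kappa}{\gamma_e}+\frac{3\kappa\Gamma'+2\Delta}{\Gamma'^2+4\Delta^2},\qquad g=\frac{2\kappa}{\gamma_e}\,\overline{v^4}. \tag{5}$$

**Result 1.** *Let $0\le\alpha<d$ and fix parameters obeying Eq. (3). The distribution of $m=S^x/(N\bar v)$ is asymptotically*

$$p_N(m)\propto\exp\!\left[-N\left(a\epsilon\,m^2+\tfrac12g\,m^4\right)\right]. \tag{6}$$

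*Precisely, the Lévy distance between the two laws tends to zero after $m$ is multiplied by $\sqrt{N\delta}$. Moreover, $M_F=(1+o(1))\,\bar v^2\int m^2p_N\,dm$ and $\bar n\asymp\delta$.*

Comparing the two terms in Eq. (6) gives three regimes.

| Range | Limit law | $M_F$ |
|---|---|---|
| $0\le\alpha<3d/4$ | quartic | $\asymp N^{-1/2}$ |
| $\alpha=3d/4$ | both terms survive | $\asymp N^{-1/2}$ |
| $3d/4<\alpha<d$ | Gaussian | $\simeq\bar v^2/(2aN\epsilon)\asymp N^{1-2\alpha/d}$ |

Physically, nearby spins create pairs of excitations with density of order $\epsilon$, and these damp the collective mode. For $\alpha>3d/4$ this damping exceeds the width $N^{-1/2}$ of the critical window. Deb and Mukherjee found an analogous threshold for classical Ising models on graphs of degree about $\sqrt N$ [8]. Here $1/\epsilon$ plays the role of the degree.

## IV. Non-equilibrium properties

The change at $\alpha=3d/4$ does not destroy TRS\*.

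**Result 2.** *Under the assumptions of Result 1, $C_{xy}(0)\asymp1/\delta$ and $\chi_{xy}(0)\to-2$. For every fixed $T$,*

$$\sup_{t\ge0}\frac{|C_{xy}(t)-C_{yx}(t)|}{C_{xy}(0)}\lesssim\sqrt\delta,\qquad \sup_{0\le t\le T}|\chi_{xy}(t)+\chi_{yx}(t)|\lesssim\sqrt\delta. \tag{7}$$

*For periodic boundaries and $t\le T$,*

$$C_{xy}(t)-C_{yx}(t)=\frac{2(2\Delta-1)}{\Gamma}\left(1-e^{-2\Gamma t}\right)+O(\sqrt\delta). \tag{8}$$

Equation (7) proves the conjecture of Ref. [4]. Equation (8) matters for data analysis. The plots in Ref. [4] compare the two correlations after subtracting their values at a final time, which removes the divergent part. The relative difference of the subtracted functions then stays away from zero unless $\Delta=1/2$. That is the point at which Ref. [4] plotted the size dependence.

To see what happens for shorter ranges, we use an exact identity.

**Result 3.** *For every $N$, every real symmetric $J$ with zero diagonal, and all values of the field and rates,*

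$$\frac{d}{dt}\big[\chi_{xy}(t)+\chi_{yx}(t)\big]_{t=0}=-4\gamma_e\bar n. \tag{9}$$

*If $\max_i\sum_j|J_{ij}|$ is bounded, then $\chi_{xy}(t)+\chi_{yx}(t)=-4\gamma_e\bar n\,t+O(t^2)$ for small $t$, uniformly in $N$, and*

$$\bar n\gtrsim\frac{\operatorname{tr}J^2}{N},\qquad \bar n\ge\frac{M_F}{4}-\frac1{2N}. \tag{10}$$

For $\alpha>d$, $\operatorname{tr}J^2/N$ is bounded below. There are then constants $c,t_0>0$, independent of $N$, such that

$$\chi_{xy}(t)+\chi_{yx}(t)\le-ct\qquad(0\le t\le t_0).$$

Thus **TRS\* fails for every $\alpha>d$ at all parameter values**, including any critical point. By Eq. (10) it also fails, for every $\alpha$, wherever ferromagnetic order is present.

The quantity $\gamma_e\bar n$ is the number of decay events per spin and unit time, so the two sides of Eq. (9) can be measured independently. The identity is a moment sum rule of the kind discussed in Ref. [10]. It resembles the Harada–Sasa relation between dissipation and the failure of an equilibrium identity [11].

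## V. Conclusion and Outlook

We have shown that $\alpha=d$ separates the interaction ranges for which TRS\* becomes exact from those for which it does not. Within the first range, the finite-size scaling of the all-to-all model holds on the mean-field boundary only up to $\alpha=3d/4$.

The marginal case $\alpha=d$ remains open. There Eq. (10) shows that the slope in Eq. (9) cannot vanish faster than $1/\log^2N$. For $\alpha>d$ we have excluded TRS\* as a relation at all times, which is the form tested in Ref. [4]. We have not excluded the weaker long-time form of Ref. [3], in which noncritical terms are dropped. We have also not addressed the existence of the ordered phase, or the Floquet version of the model.

## Appendix A: Sum rule

Here a bar includes the steady-state expectation. Stationarity of $u_i$ gives $\overline{hY}=\gamma_e\bar n$. Since $\chi_{xy}(0)=-\chi_{yx}(0)$, the terms of Eq. (2) proportional to $\Gamma$ cancel in the sum of the slopes. The terms proportional to $\Delta$ vanish. What remains is

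$$\frac1{iN}\Big\langle\Big[-2\sum_ih_iZ_i,\;S^x\Big]\Big\rangle=-4\overline{hY},$$

which proves Eq. (9).

The generator maps a $k$-site operator to operators on at most $k+1$ sites, and multiplies the total norm by $O(k)$. The $k$th derivative of either response function at zero is therefore at most $C^k(k+1)!$ for some constant $C$. This gives the uniform $O(t^2)$ remainder.

Let $h'_j=\sum_iJ_{ij}Y_i$ and $\ell_j=\sum_iJ_{ij}\sigma_i^-$. Since $\|J\|$ is bounded, $\overline{\ell^\dagger\ell}\lesssim\bar n$. Stationarity of $\sum_jh_jX_j$ and $\sum_jh_jY_j$ gives

$$\Gamma\,\overline{hX}=2\Delta\,\overline{hY},\qquad -\overline{h^2Z}=\Delta\big(\overline{hX}-\overline{h'Y}\big)+\Gamma\,\overline{hY}.$$

Also $\overline{hX}+\overline{h'Y}=4\operatorname{Re}\overline{\ell^\dagger\sigma^-}=O(\bar n)$ by Cauchy–Schwarz. All these averages are thus $O(\bar n)$, and so is $\overline{h^2}=-\overline{h^2Z}+2\overline{h^2n}$. From $\ell^\dagger=h-\ell$ we get $\overline{\ell\ell^\dagger}\lesssim\bar n$. Averaging

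$$[\ell_j,\ell_j^\dagger]=\sum_iJ_{ij}^2(1-2n_i)$$

now gives the first bound in Eq. (10). The second follows from $(S^x)^2+(S^y)^2=4S^+S^--2\sum_iZ_i$ and $S^+S^-\le N\sum_in_i$, where $S^\pm=\sum_i\sigma_i^\pm$.

## Appendix B: Excitations are rare

From now on $\alpha<d$, Eq. (3) holds, and $N$ is large. Then $J_0\asymp N^{\alpha/d-1}$. Let $U=N^{-1}\sum_iu_i$. We show that there is a fixed negative power $\zeta$ of $N$ such that

$$\langle U^{2k}\rangle\lesssim\zeta^{k/2}\quad\text{for every fixed }k. \tag{B1}$$

Cut the lattice into boxes with sides of order $\sqrt L$, and let the matrix $\mathcal P$ average over each box. The sites within $L^{3/4}$ of a given site carry total coupling $O(L^{-(d-\alpha)/4})$. Any longer coupling changes by a relative amount $O(L^{-1/4})$ when an endpoint moves inside its box. We may therefore choose $\zeta\ge N^{-1/2}$ such that $h_j=(J\mathcal PX)_i+O(\zeta)$ in operator norm whenever $i$ and $j$ share a box.

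The fields $x=\mathcal PX$, $y=\mathcal PY$ and $w=\mathcal Pu$ then obey Eq. (2) with $h=Jx$, up to $O(\zeta)$. Their commutators and the corrections $\mathcal D$ to the Leibniz rule are also $O(\zeta)$. With $f\cdot f'=N^{-1}\sum_if_if_i'$ and $|f|^2=f\cdot f$, set

$$V_0=x\cdot\Big[\kappa^2+\frac{1-J}{\Delta}\Big]x+|y|^2+|w|^2,\qquad E=x\cdot Jx-2\Delta U.$$

The first operator adapts the usual quadratic Lyapunov function of the Lorenz equations. Using $\Gamma\kappa=2(1-\Delta)$, we find

$$\mathcal LV_0=-2\Gamma|y-\kappa x|^2-\frac{2\Gamma}{\Delta}\,x\cdot(1-J)x-2\gamma_e|w|^2+O(\zeta),$$

$$\mathcal LE=-2\Gamma E-2\Delta\gamma_dU+O(\zeta).$$

Let $V=V_0+c_1E^2$ with $c_1>0$ small. Since $U^2\le|w|^2$, we have the operator inequalities $V\ge U^2$ and $\mathcal LV\le-c_2V_1+O(\zeta)$, where $c_2>0$ and

$$V_1=|y-\kappa x|^2+x\cdot(1-J)x+|w|^2+E^2.$$

Now $V\lesssim V_1+|x|^2$ and $|x|^2=x\cdot(1-J)x+E+2\Delta U$. Applying $s\le\sqrt\zeta+s^2/\sqrt\zeta$ to $E$ and $U$ gives $\sqrt\zeta\,V\lesssim V_1+\zeta$. Hence, for some $c_3>0$,

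$$\mathcal LV\le-c_3\sqrt\zeta\,V+O(\zeta). \tag{B2}$$

The terms of $V$ act on at most four sites, and those touching a given site have total norm $O(1/N)$. So $\|\mathrm{ad}_V^jO\|\le j!(C/N)^j\|O\|$ for any operator $O$ on at most two sites. Expanding each term of the generator gives, for $\theta\ll N$,

$$\mathcal Le^{\theta V}=\theta\,e^{\theta V/2}\big[\mathcal LV+O(\theta/N)\big]e^{\theta V/2}.$$

For $0\le\theta\le2k/\sqrt\zeta$, stationarity and Eq. (B2) imply $\partial_\theta\log\langle e^{\theta V}\rangle\lesssim\sqrt\zeta$. Therefore $\langle e^{2kV/\sqrt\zeta}\rangle\lesssim1$.

Finally, put $\theta=\zeta^{-1/2}$ and write

$$U^ke^{-k\theta V}=\prod_{j=0}^{k-1}\big(e^{j\theta V}Ue^{-j\theta V}\big)e^{-\theta V}.$$

Each bracket equals $U+O(\theta/N)$, and $U^2\le V$ gives $\|Ue^{-\theta V}\|\le\theta^{-1/2}$. Hence $\|U^k\|_\rho\lesssim\zeta^{k/4}\|e^{k\theta V}\|_\rho$, which proves Eq. (B1).

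## Appendix C: Estimates for many-spin operators

**The coupling matrix.** Let $K=J+J_0\mathbb 1$. Then $N^{-1}\lesssim K_{ij}\le J_0$ and $\sum_jK_{ij}\lesssim1$. Because $|x|^{-\alpha}$ is locally in $L^s$ for some $s>1$, Young's inequality gives $(K^p)_{ij}\lesssim1/N$ for some fixed $p$.

It follows from $v=J^pv$ that $v_i\lesssim1$, and then from $Kv=(1+J_0)v$ that $v_i\gtrsim1$. Hence $J_0^2\le\sum_jK_{ij}^2\asymp\epsilon$. For a small constant $c_4>0$, the matrix $K-c_4vv^T/N$ has positive entries. By Perron–Frobenius, all other eigenvalues of $J$ lie in $[-1,1-c_4]$.

Summing the largest entries of a row gives $(Kn)_i\lesssim U^{1-\alpha/d}$. By Eq. (B1) and Markov's inequality, there is a fixed negative power $\nu\ge\epsilon$ of $N$ such that, in the $Z$ basis,

$$U\le\nu,\qquad \max_i(Kn)_i\le\nu, \tag{C1}$$

except with probability smaller than every power of $N$. This exception is absorbed in all bounds below.

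**Tree norm.** A $k$-site tensor $c$ assigns a real number to each choice of $k$ letters $P^1,\dots,P^k\in\{X,Y,u\}$ and $k$ sites $\mathbf i=(i_1,\dots,i_k)$. It defines the operator

$$Q(c)=\sum c(P^1_{i_1},\dots,P^k_{i_k})\,P^1_{i_1}\cdots P^k_{i_k},$$

where the sum runs over letters and *distinct* sites. We call $c$ odd if each of its words contains an odd number of letters from $\{X,Y\}$.

Let $T_k(\mathbf i)$ be the maximum, over trees on $\{1,\dots,k\}$, of the product of $K_{i_ai_b}$ over the edges, with $T_1=1$. We set $|c|=\max|c(\cdots)|/T_k(\mathbf i)$. Constants may now depend on $k$. We have

$$T_k(\mathbf i)K_{i_aj}\le T_{k+1}(\mathbf i,j)\lesssim T_k(\mathbf i)\sum_bK_{i_bj}. \tag{C2}$$

For the upper bound, reattach the tree neighbors of $j$ to the neighbor nearest to $j$. No edge becomes more than twice as long. It follows that

$$\sum_jT_{k+1}\lesssim T_k,\qquad \sum_jK_{i_aj}T_{k+1}\lesssim\epsilon T_k,\qquad \sum_jT_{k+1}^2\lesssim\epsilon T_k^2,\qquad T_{k+1}\lesssim J_0T_k. \tag{C3}$$

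In particular, $K^2\lesssim K$ entrywise, and applying $K$ to one index of a tensor is bounded in $|\cdot|$.

**Action of the generator.** Let $A$ apply the linear part of Eq. (2) to each letter in turn. Let $B$ apply the nonlinear parts $Y_i\to-2h_iu_i$ and $u_i\to2h_iY_i$, which add one site. Then, exactly,

$$\mathcal LQ(c)=Q(Ac)+Q(Bc)+Q(F_0c)+Q(F_1c)+Q(F_2c), \tag{C4}$$

where $F_l$ removes $l$ sites and

$$|Bc|\lesssim|c|,\qquad |F_0c|\lesssim J_0|c|,\qquad |F_1c|,\,|F_2c|\lesssim\epsilon|c|.$$

The $F$ terms have two sources. First, $A$ includes hops that start on a site occupied by another letter. These must be subtracted, and they belong to $F_0$ by the last bound in Eq. (C3). Second, a bond with both ends inside the word acts as $2J_{ij}$ times

$$X_iY_j\to1-u_j,\quad X_iu_j\to Y_j,\quad Y_iu_j\to(1-u_i)X_j,\quad u_iu_j\to X_iY_j+Y_iX_j, \tag{C5}$$

and annihilates $X_iX_j$ and $Y_iY_j$. Terms that keep both sites gain a factor $J_0$, and terms that remove a site gain $\epsilon$ by Eq. (C3). For $k=1$ there are no $F$ terms. For $k=2$, $F_2c$ is a constant of size $O(N\epsilon|c|)$. All these maps preserve oddness.

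**The soft mode.** On one-site tensors, $A$ acts on the components $(X,Y)$ as

$$\begin{pmatrix}-\Gamma&2(J-\Delta)\\2\Delta&-\Gamma\end{pmatrix},$$

and on $u$ as $-\gamma_e$. It has one zero mode, and all other eigenvalues have real parts bounded away from zero and negative. The zero mode and its dual functional are

$$\Phi=Q(\varphi)=\tfrac12\sum_iv_i(X_i+Y_i/\kappa),\qquad \eta(c)=\sum_iv_i\,[c(X_i)+\kappa\,c(Y_i)].$$

Let $\Pi c=\eta(c)\varphi/N$, and let $A_0$ be $A$ at $J=0$. For some $\mu>0$, entrywise,

$$e^{tA}=\Pi+e^{tA_0}+O(e^{-\mu t}K_{ij}). \tag{C6}$$

To see this, split off the eigenvector $v$. Expand the $2\times2$ exponential in powers of $J_\perp=J-vv^T/N$, with a Taylor remainder of order $2p$. The coefficients and the remainder decay exponentially in $t$, uniformly on $[-1,1-c_4]$. Positive powers of $J_\perp$ are $O(K_{ij})$. The remainder has the form $J_\perp^pf_t(J_\perp)J_\perp^p$, whose entries are $O(e^{-\mu t}/N)$ by Cauchy–Schwarz.

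Taking tensor products, on $k$-site tensors we get $e^{tA}=\Pi+O(e^{-\mu t})$ in the tree norm. Here

$$\Pi c=N^{-1}\eta^{\otimes k}(c)\,\theta_k,\qquad \theta_k=N^{1-k}\varphi^{\otimes k},\qquad |\eta^{\otimes k}(c)|\lesssim N|c|.$$

Put $\phi=\Phi/N$. The single-site terms of $\Phi$ commute, so inclusion–exclusion over coinciding sites gives

$$Q(\theta_k)=N\phi^k+O(1). \tag{C7}$$

The raising and lowering parts of $\phi$ have norm $O(\sqrt{(j+1)/N})$ on states with $j$ excitations. Equation (C1) therefore gives $\langle\phi^{2k}\rangle\lesssim\nu^k$. Thus $|\phi|\le\nu^{1/4}$, again except with probability smaller than every power of $N$.

**Size and noise.** Take an $(r+1)$-site tensor with $|c|\le1$ and $r\ge1$. Fix one letter at site $i$, and let $W_i$ be the operator obtained by summing the other $r$ letters over distinct sites different from $i$. We claim that

$$\frac1N\sum_i\|W_i\|_\rho^2\lesssim\delta'\nu^{r-1},\qquad \frac1N\sum_i\|n_iW_i\|_\rho^2\lesssim\delta'\nu^{r},\qquad \delta'=\delta+\bar n. \tag{C8}$$

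By the triangle inequality we may take a single word in $\sigma^+,\sigma^-,n$. Expand $W_i^\dagger W_i$ and fix a pattern in which the two copies share $q$ sites. Each unshared factor is unchanged when multiplied by $n$ on at least one side. The expectation of a term is thus at most $\langle n_I\rangle^{1/2}\langle n_{I'}\rangle^{1/2}$, where $n_I=\prod_{j\in I}n_j$ and $I,I'$ are sets of unshared sites. They satisfy $|I|+|I'|\ge2(r-q)$. If $q=0$, each has at least $r$ elements.

Apply Cauchy–Schwarz to the sum over sites, weighted by the two tree factors. Then sum the unshared sites one at a time using Eqs. (C1) and (C2). Each costs $O(\nu)$ if it carries a factor $n$, and $O(1)$ otherwise.

- If $q\ge1$, the shared sites cost $\epsilon^q$ by Eq. (C3). The total is $O(\epsilon^q\nu^{r-q})$.
- If $q=0$, the two trees form a single tree. We sum every site, including $i$, except one that carries a factor $n$. The total is $O(\bar n\nu^{r-1})$.

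This proves the first bound. An extra factor $n_i$ adds $i$ to both sets. Summing $i$ last gives $O(\bar n\epsilon^q\nu^{r-q})$, which proves the second.

For $k\ge2$ and $|c|\le1$, it follows that

$$\|Q(c)\|_\rho\lesssim N\sqrt{\delta'\nu^{k-2}},\qquad\text{and, for odd }c,\qquad \langle\mathcal D(Q(c),Q(c))\rangle\lesssim N\delta'\nu. \tag{C9}$$

The noise bound is immediate for $k\ge3$. For $k=2$, one letter is $u$. If the jump acts on that letter, use $[\sigma^-,u]=2\sigma^-n$, $[n,u]=0$ and the second bound in Eq. (C8). If it acts on the other letter, then $W_i$ is diagonal with $|W_i|\le2(Kn)_i$, and Eq. (C1) applies.

## Appendix D: Elimination of fast variables

The soft mode obeys $\mathcal L\Phi=-R/\kappa$, with $R=\sum_iv_ih_iu_i$. We now replace $R$ by a function of $\Phi$, in the spirit of the Boltzmann–Gibbs principle for classical particle systems [12]. Define

$$b=\sqrt{N\delta},\qquad \Lambda=b+\delta\|\Phi\|_\rho+\|N\phi^3\|_\rho.$$

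We will prove that, in $\|\cdot\|_\rho$,

$$R=a\epsilon\,\Phi+gN\phi^3+o(\Lambda). \tag{D1}$$

**Damping lemma.** *Let $M$ be a linear map on tensors with $|e^{tM}c|\lesssim e^{-\mu t}|c|$. Let $\mathcal O$ be a linear map from tensors to operators such that*

$$\|\mathcal L\mathcal O(c)-\mathcal O(Mc)\|_\rho\le\beta|c|,\qquad \langle\mathcal D(\mathcal O(c),\mathcal O(c))\rangle\le\beta^2|c|^2.$$

*Then $\|\mathcal O(c)\|_\rho\lesssim\beta|c|$.*

Indeed, let $s=\sup_{|c|\le1}\|\mathcal O(c)\|_\rho$. By Eq. (4), the time derivative of $\|\mathcal O(e^{tM}c)\|_\rho^2$ is $O((\beta^2+\beta s)e^{-2\mu t})$. Integrating over $t\ge0$ gives $s^2\lesssim\beta^2+\beta s$.

**Step 1: the density.** By Appendix A, $\gamma_eN\bar n=\sum_{ij}J_{ij}\langle X_iY_j\rangle$. This two-site tensor is a bounded multiple of $\theta_2$ plus $Ac'$, where $|c'|\lesssim1$ and $c'$ has no letter $u$. We use $\langle\mathcal LQ(c')\rangle=0$ and Eq. (C4).

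Each word of $Bc'$ contains a $u$, so Cauchy–Schwarz and Eq. (C8) bound its contribution by $N\sqrt{\bar n\delta'\nu}$. The $F$ terms contribute $O(NJ_0\sqrt{\delta'}+N\epsilon)$. Hence

$$\bar n\lesssim\langle\phi^2\rangle+\delta+\sqrt{\epsilon\delta'}+\sqrt\nu\,\delta',$$

so $\delta'\lesssim\delta+\langle\phi^2\rangle$. Hölder's inequality gives $\sqrt N\|\phi\|_\rho\le N^{1/6}\|N\phi^3\|_\rho^{1/3}\le N^{1/4}+\|N\phi^3\|_\rho$. Therefore

$$\sqrt{N\delta'}\lesssim\Lambda. \tag{D2}$$

**Step 2: the hierarchy.** Let $s_k$ be the supremum of $\|Q(c)\|_\rho$ over odd $k$-site tensors with $|c|\le1$, and put $s_0=0$. Apply the lemma on $\ker\Pi$ with $M=A$. This gives $s_1\lesssim\|\Phi\|_\rho+\sqrt N+s_2$ and, for $k\ge2$,

$$s_k\lesssim\mathbf 1_{k\text{ odd}}\,\|Q(\theta_k)\|_\rho+\sqrt\nu\,\Lambda+s_{k+1}+J_0s_k+\epsilon(s_{k-1}+s_{k-2}).$$

By Eq. (C7) and the bound on $|\phi|$, the first term is $O(\Lambda)$ for $k=3$ and $o(\Lambda)$ for $k\ge5$. The hierarchy ends after finitely many steps, because Eq. (C9) gives $s_{k_0}\le1$ for a fixed large $k_0$.

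Let $s=\max_{2\le k\le k_0}s_k$. Descending from $k_0$ gives $s_k=o(\Lambda+s)$ for $k\ge4$, and then $s_2,s_3\le O(\Lambda)+o(s)$. Hence

$$s_2,s_3\lesssim\Lambda,\qquad s_4=o(\Lambda),\qquad \|Q(c-\Pi c)\|_\rho\lesssim(\sqrt N+\Lambda)|c|\ \text{ for odd one-site }c. \tag{D3}$$

**Step 3: projection on the soft mode.** Consider pairs $c=(c_2,c_3)$ of odd two- and three-site tensors with $\Pi c_3=0$. Write $Q(c)=Q(c_2)+Q(c_3)$, and set

$$Mc=\big(Ac_2,\ Ac_3+(1-\Pi)Bc_2\big),\qquad \Xi(c)=Q(\Pi Bc_2)+Q\big(\Pi(F_1c_2+F_2c_3)\big).$$

The map $M$ is block triangular and exponentially stable. For $|c|\le1$, Eqs. (C4) and (D3) give $\mathcal LQ(c)=Q(Mc)+\Xi(c)+o(\Lambda)$.

The operator $\Xi(c)$ is a bounded combination of $Q(\theta_3)$ and $\epsilon\Phi$. Both have noise $o(\Lambda^2)$. The generator maps both to $o(\Lambda)$, since $A\theta_3=0$, $|F_2\theta_3|\lesssim1/N$ and $\|R\|_\rho\lesssim\Lambda$. The lemma, applied to $\mathcal O(c)=Q(c)+\Xi(M^{-1}c)$, yields

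$$Q(c)=\Xi(-M^{-1}c)+o(\Lambda).$$

**Step 4: the coefficients.** We have $R=Q(r)$ with $r(X_j,u_i)=v_iJ_{ij}$. The components of $-M^{-1}(r,0)$ are

$$c_2=\int_0^\infty e^{tA}r\,dt,\qquad c_3=\int_0^\infty(e^{tA}-\Pi)Bc_2\,dt.$$

By Eq. (C6),

$$c_2(P_j,u_i)=q_Pv_iJ_{ij}+O((K^2)_{ij}),\qquad (q_X,q_Y)=\frac{(\Gamma',\,2\Delta)}{\Gamma'^2+4\Delta^2}.$$

Applying $\eta$ to the first index of $c_2$ gives exactly $v_i^2/\gamma_e$. Only the words of $Bc_2$ without $u$ contribute to $\Xi$. They are $(Bc_2)(P_j,Y_i,X_l)=2J_{il}\,c_2(P_j,u_i)$. The coefficient of $Q(\theta_3)$ is therefore $N^{-1}\sum_i2\kappa v_i^4/\gamma_e=g$.

The coefficient of $\Phi$ is $\eta(F_1c_2+F_2c_3)/N$. We compute it up to $O(J_0\epsilon+\operatorname{tr}K^3/N)$. By Eq. (C5), the term $F_1c_2$ contributes $2(\kappa q_X+q_Y)\epsilon$.

The map $F_2$ contracts a pair $X_iY_j$ with weight $2J_{ij}$. Allowing the third site to coincide with either of these costs $O(J_0\epsilon)$. Since $\eta$ is invariant under $e^{tA}$, the time integral in $c_3$ acts only on the contracted pair. By Eq. (C6), it changes the weight of $P_iP'_j$ to $\Omega_{PP'}J_{ij}+O((K^2)_{ij})$, where

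$$\Omega_{XX}=-\Omega_{YY}=2\!\int_0^\infty\! e^{-2\Gamma t}\sin4\Delta t\,dt=\frac12,\qquad \Omega_{XY}=\Omega_{YX}=2\!\int_0^\infty\! e^{-2\Gamma t}\cos4\Delta t\,dt=\frac\kappa2.$$

There are three pairs to contract in $Bc_2$:

- $(Y_i,X_l)$ gives $\kappa\epsilon/\gamma_e$.
- $(P_j,Y_i)$ gives $(\kappa q_X-q_Y)\epsilon$.
- $(P_j,X_l)$ closes a triangle and gives $O(\operatorname{tr}K^3/N)$.

Together with the $F_1$ term, the total is $(\kappa/\gamma_e+3\kappa q_X+q_Y)\epsilon=a\epsilon$.

For the error, bound the weakest edge of a triangle by the geometric mean of the other two:

$$\frac{\operatorname{tr}K^3}{N}\le3\max_i\Big(\sum_jK_{ij}^{3/2}\Big)^2\lesssim(J_0^3+N^{-1})\log^2N=o(\delta).$$

This completes the proof of Eq. (D1).

## Appendix E: Distribution of the order parameter

Set $\xi=b\phi$, $a'=a\epsilon/\delta$ and $\omega=1/(N\delta^2)$, so that $a'/a+\sqrt\omega=1$. Let $y=\omega\|\xi^3\|_\rho$ and $\lambda=\Lambda/b=1+\|\xi\|_\rho+y$. Equation (D1) becomes

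$$R/b=a'\xi+g\omega\xi^3+o(\lambda).$$

We first show that $\lambda$ is bounded. Each single-site term of $\Phi$ squares to a number, which gives $\mathcal D(\Phi,\Phi)=N/\kappa$. Equation (4) then gives $\operatorname{Re}(\Phi,R)=N/2$, or

$$a'\langle\xi^2\rangle+g\omega\langle\xi^4\rangle=\tfrac12+o(\lambda^2). \tag{E1}$$

Next let $G(z)=e^{-z\Phi}\mathcal L(e^{z\Phi})$. This is a sum of site and bond terms, so each of its derivatives has operator norm $O(N)$ for imaginary $z$. We have $G'(0)=-R/\kappa$ and $G''(0)=(N-[R,\Phi])/\kappa$. Taking the expectation of

$$\mathcal L\Phi^4=\sum_{j=1}^4\binom4j\Phi^{4-j}G^{(j)}(0)$$

gives $|(\xi^3,R)|\lesssim b(\|\xi^2\|_\rho+1)$. Since $a'\ge0$, it follows that

$$y^2\lesssim\omega^{1/3}y^{2/3}+\omega+o(\lambda^2). \tag{E2}$$

Equations (E1) and (E2), with $\xi^2\le1+\xi^4$, give $\lambda^2\lesssim1+o(\lambda^2)$. Hence $\Lambda\lesssim b$, and Eq. (D2) gives $\bar n\lesssim\delta$.

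We identify the limit through a Stein equation, as is done for the Curie–Weiss model [13]. Equation (C8) gives $\|[R,\Phi]\|_\rho\lesssim N\sqrt\delta$. Expanding $\langle e^{z\Phi}G(z)\rangle=0$ to second order at $z=i\theta b/N$, for fixed $\theta\ne0$, yields

$$\big\langle e^{i\theta\xi}(2a'\xi+2g\omega\xi^3-i\theta)\big\rangle\to0.$$

Both $\xi$ and $\omega\xi^3$ have bounded second moments. Every subsequence therefore has a further subsequence along which $a'$, $g$, $\omega$ and the law of $\xi$ converge, and the identity passes to the limit. The limit law $\pi$ solves $\pi'=-(2a'\xi+2g\omega\xi^3)\pi$ as a distribution. Thus $\pi\propto\exp(-a'\xi^2-g\omega\xi^4/2)$, which is Eq. (6) after rescaling.

The second moment also converges. If $\lim\omega>0$, the sixth moment is bounded. If $\omega\to0$, Eq. (E2) gives $y\to0$, so $\omega\langle\xi^4\rangle\le y\|\xi\|_\rho\to0$. Then Eq. (E1) gives $a'\langle\xi^2\rangle\to1/2$.

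Finally, Eq. (D3) gives

$$\|S^x-\bar v\Phi\|_\rho+\|S^y-\kappa\bar v\Phi\|_\rho\lesssim\sqrt N,\qquad\text{whereas}\qquad\|\Phi\|_\rho\asymp\sqrt{N/\delta}. \tag{E3}$$

Also $\|[S^x,\Phi]\|\lesssim N$. For Hermitian operators,

$$|\langle e^{i(O+O')}\rangle-\langle e^{iO}\rangle|\le\|O'\|_\rho+\|[O,O']\|.$$

So $bS^x/(N\bar v)$ has the same limiting law and second moment as $\xi$. The bound $\bar n\gtrsim\delta$ follows from Eq. (10) and $M_F\asymp1/(N\delta)$. This proves Result 1.

## Appendix F: Two-time correlations

By Eq. (E3) and contractivity, both $C_{xy}(t)$ and $C_{yx}(t)$ equal

$$\frac{2\kappa\bar v^2}{N}\operatorname{Re}(\Phi(t),\Phi)+O(\delta^{-1/2}),$$

uniformly in $t\ge0$. This gives $C_{xy}(0)\asymp1/\delta$ and the first bound in Eq. (7). Also $\chi_{xy}(0)=4\bar n-2\to-2$.

Now let $t\le T$. Since $\|\Phi(t)-\Phi\|_\rho\le t\|R\|_\rho/\kappa\lesssim b$, the adjoint contraction satisfies

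$$\|(e^{t\mathcal L})^*\Phi-\Phi\|_\rho^2\le2\operatorname{Re}(\Phi-\Phi(t),\Phi)\lesssim N.$$

Let $O=Q(c)$ with $c$ odd, two-site and bounded, so that $\|O\|_\rho\lesssim b$. Let $S$ be $S^x$, $S^y$ or $\Phi$. The last display and Eq. (E3) give

$$(O(t),S)=(O,S)+O(N\sqrt\delta). \tag{F1}$$

By Eq. (C8), $\langle[O,S]\rangle=O(N\sqrt\delta)$. Hence $\operatorname{Im}(O(t),S)=O(N\sqrt\delta)$.

For a one-site tensor, Duhamel's formula reads

$$Q(c)(t)=Q(e^{tA}c)+\int_0^tQ(Be^{sA}c)(t-s)\,ds.$$

We have just shown that the integral changes the response by $O(\sqrt\delta)$. The two diagonal blocks of $e^{tA}$ on $(X,Y)$ are equal. Calling this block $f_t$, we obtain

$$\chi_{xy}(t)=\frac2N\sum_{ij}\langle Z_i\rangle(f_t)_{ij}+O(\sqrt\delta)=-\chi_{yx}(t)+O(\sqrt\delta).$$

This completes the proof of Eq. (7).

For periodic boundaries, put $\Psi=\tfrac12(S^x-S^y/\kappa)$. Then $S^x=\Phi+\Psi$ and $S^y=\kappa(\Phi-\Psi)$. We also have $\mathcal L\Psi=-2\Gamma\Psi+R/\kappa$ and $\|\Psi\|_\rho\lesssim\sqrt N$. With $c_{OO'}(t)=\operatorname{Re}(O(t),O')/N$,

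$$C_{xy}-C_{yx}=4\kappa\,(c_{\Psi\Phi}-c_{\Phi\Psi}).$$

Up to errors $O(\sqrt\delta)$, Cauchy–Schwarz gives $\dot c_{\Phi\Psi}=0$, and Eq. (F1) gives $\dot c_{\Psi\Phi}=-2\Gamma c_{\Psi\Phi}+1/(2\kappa)$. To the same accuracy, Eq. (4) fixes the initial slope:

$$\dot c_{\Psi\Phi}(0)=-\frac1N\operatorname{Re}\langle\mathcal D(\Psi,\Phi)\rangle=\frac{2\Delta-1}{\kappa}.$$

Integrating, with $c_{\Psi\Phi}(0)=c_{\Phi\Psi}(0)$, proves Eq. (8). The derivatives of all four functions $c_{OO'}$ are $O(1)$, so $C_{xy}(t)-C_{xy}(T)$ stays bounded. This justifies the remark on subtracted correlations in Sec. IV.
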